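\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{X}{X}[section]
\newtheorem{theorem}[X]{Theorem}
\newtheorem{lemma}[X]{Lemma}
\newtheorem{corollary}[X]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[X]{Remark}
\numberwithin{equation}{section}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Sh{\operatorname{Sh}}
\newcommand\gr{\operatorname{gr}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\codim{\operatorname{codim}}
\newcommand\Q{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\Qbar{\overline{\mathbb{Q}}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fl{\mathfrak{l}}
\newcommand\ft{\mathfrak{t}}
\newcommand\so{\mathfrak{so}}

\begin{document}
\title[Rational Points on Exceptional Shimura Varieties]{Descent and Rational Points on Exceptional Shimura Varieties}
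\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjectures of Lang and Vojta on integral points are open for the Shimura varieties not related to abelian varieties. This note proves that a proper Hodge generic subvariety with a dense set of integral points must descend, up to commensurability, to a number field whose Galois closure has bounded exponent. For large classes of exceptional Shimura varieties no such descent is possible, and so the rational points fail to be dense on \emph{every} proper Hodge generic subvariety of positive dimension. For all simple Shimura varieties, it bounds uniformly the number of Hodge generic integral points on the subvarieties of given degree whose codimension is at least the rank.
\end{abstract}

\maketitle

The conjugacy conjecture of Langlands (1979), proved by Borovoi (1984) and Milne (1983), shows that the conjugates of a Shimura variety are again Shimura varieties. By Milne 1999, it gives each of them a canonical model over a number field. One would like to know the rational points of these models. The conjectures of Lang and Vojta predict that, at neat level, there are only finitely many integral points over each number field. For varieties of abelian type this follows from Faltings 1983 (see Ullmo 2004). For the remaining adjoint varieties, those of type $E_6$, $E_7$, or mixed type $D$, it is open. I call these \emph{exceptional}. What is known for them includes a dichotomy of Ullmo and Yafaev (2010), results on the sparsity of points of bounded height (Brunebarbe and Maculan 2024; see also Chiu 2026), and finiteness theorems over function fields (Bakker, Shankar, and Tsimerman 2025).

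In this note, I use the conjugates of a Shimura variety $S$, with simple adjoint group $G$, to study the integral points on its subvarieties $Z$. There are two results.

The first (Theorem \ref{descent}) says that if $Z$ is Hodge generic, of positive dimension, and has a Zariski dense set of integral points, then
\[
f(Z)\cdot\codim Z<\dim G .
\]
Here $f(Z)$ is the largest number of pairwise incommensurable conjugates $Z,\sigma Z,\sigma^2Z,\ldots$ under a single automorphism $\sigma$ of $\CC$. The variety $S$ itself may have many incommensurable conjugates. This happens, for example, when $G$ comes from a totally real field of large degree $n$ with Galois group $S_n$, and has at least two compact and two noncompact real factors. The Bombieri--Lang conjecture then holds for every proper Hodge generic subvariety of $S$, hypersurfaces included (Corollary \ref{reflex}).

The second (Theorem \ref{uniform}) makes no assumption on fields of definition. It says that a subvariety whose codimension is at least the rank has only finitely many Hodge generic integral points, with a bound depending on the subvariety only through its degree. For example, it applies to all subvarieties of dimension at most $20$ in the $27$-dimensional varieties of type $E_7$, and of dimension at most $10$ in the $16$-dimensional varieties of type $E_6$.

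These results fall short of the full conjecture: they say nothing when $Z=S$.

The method is that of Lawrence and Venkatesh (2020), including their observation that a Frobenius map that is semilinear over a large field has a small centralizer. Here the large field comes from the conjugates of $Z$, much as in Chabauty's method over number fields (Siksek 2013). The semisimplicity that the method requires is proved in Section 1 by the argument of Tate and Faltings, with a height of the kind studied in Koshikawa 2015 and in Pila, Shankar, and Tsimerman 2021. The second result also uses Frobenius tori (Serre 1981) and an idea from Pink 1998.

\subsubsection*{Notations and Conventions}

Throughout, $(G,X)$ is a Shimura datum with $G$ adjoint and $\Q$-simple, $\fg$ is the Lie algebra of $G$, and $K\subset G(\mathbb{A}_f)$ is a neat compact open subgroup. We fix a connected component $S=\Gamma\backslash X^+$ of $\Sh_K(G,X)$, of dimension $d$. Number fields are subfields of $\CC$, and $k$ denotes one that contains the reflex field and over which $S$ is defined. We are free to enlarge it.

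A subset of $S(k)$ is \emph{integral} if it lies in $\mathcal{S}(\mathcal{O}_k[1/N])$ for some $N$ and some model $\mathcal{S}$ of finite type. When $S$ is compact, $S(k)$ is itself integral.

Subvarieties are closed and geometrically irreducible. A subvariety or point is \emph{Hodge generic} if it lies in no proper special subvariety. A weakly special subvariety is the image of the symmetric domain of its connected monodromy group, which is a semisimple $\Q$-group (Moonen 1998). Because $G$ is simple, the only weakly special subvarieties of $S$ through a Hodge generic point are the point and $S$.

Let $\mathcal{G}$ be the automorphic vector bundle defined by $\fg$. It is a bundle of Lie algebras with a flat connection and a Hodge filtration, and $\gr^{-1}\mathcal{G}$ is the tangent bundle. We use the conjugacy theorem in the following form (Milne 1990, II \S4 and III \S\S4--5). For $\sigma\in\Aut(\CC)$, the variety $\sigma S$ is a component of the Shimura variety of an inner form of $G$, whose class of Hodge cocharacters is the conjugate by $\sigma$ of that of $X$. Moreover, $\sigma\mathcal{G}$ is the corresponding bundle on $\sigma S$, and conjugates of special subvarieties are special.

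\section{The Galois Representation of a Point.}

If $(G,X)$ is of abelian type, then integral sets are finite, and Theorems \ref{descent} and \ref{uniform} hold trivially. From now on we assume that it is not. According to Deligne 1979, 2.3, $G$ is then of type $E_6$, $E_7$, or $D_n$ with $n\geq4$, and for $D_n$ with $n\geq5$ some real factor has Lie algebra $\so^*(2n)$. In all cases the real rank is at least $2$.

Let $x\in S(k)$, and choose a point $\tilde{x}=[h,a]$ of $\Sh(G,X)$ above it. The rule $\sigma\tilde{x}=\tilde{x}\cdot\rho_x(\sigma)$ defines a continuous homomorphism $\rho_x\colon\Gal(\Qbar/k)\rightarrow K$. Let $\rho_{x,\ell}$ be its component in $G(\Q_\ell)$, and let $H_{x,\ell}$ be the Zariski closure of the image of $\rho_{x,\ell}$. The representations of the Galois group on $\fg\otimes\Q_\ell$ are the stalks of a lisse sheaf $\fg_\ell$ on $S$. The next theorem collects what we need from the literature.

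\begin{theorem}\label{known}
After enlarging $k$, there are an integer $N$ and a smooth model $\mathcal{S}$ of $S$ over $\mathcal{O}_k[1/N]$ with the following properties.
\begin{enumerate}
\item[(a)] The $G(\Q_\ell)$-local system on $S$ extends to $\mathcal{S}[1/\ell]$. For a closed point $s$ of characteristic $p$, the semisimple conjugacy class $\gamma_s$ in $G$ of the geometric Frobenius at $s$ is defined over $\Q$ and independent of $\ell\neq p$.
\item[(b)] The eigenvalues of $\gamma_s$ on $\fg$ are units away from $p$, and all their complex absolute values are $1$.
\item[(c)] For every place $v|p$ of $k$, the sheaf $\fg_p$ on $S_{k_v}$ is de Rham, and its filtered bundle with connection is $\mathcal{G}$.
\item[(d)] If $p\nmid N$, then $\fg_p$ is crystalline on the completion of $\mathcal{S}$ at $v$. The linearized crystalline Frobenius at a closed point $s$ has semisimple class $\gamma_s$.
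\end{enumerate}
\end{theorem}

Part (a) is the main theorem of Klevdal and Patrikis 2023, and it implies the first half of (b). On almost all fibres of $\mathcal{S}$, the simple ideals of $\fg_\ell\otimes\Qbar_\ell$ are irreducible sheaves with trivial determinant. They are therefore pure of weight $0$ (Lafforgue 2002, VII.7; Deligne 2012, \S1), which gives the second half. Part (c) is in Diao, Lan, Liu, and Zhu 2023, \S5. It holds for every Shimura variety, compatibly with tensor products and Hecke operators. Part (d) is in Pila, Shankar, and Tsimerman 2021, \S7 and the appendix, and in Huryn, Kedlaya, Klevdal, and Patrikis 2025.

\subsection{A height.}

Let $S'=\Sh_{K'}(G',X')$ be any Shimura variety with $G'$ adjoint and $K'$ neat, regarded as a variety over $k$. Let $d'$ be its dimension and $\omega$ its canonical bundle, and choose a smooth model $\mathcal{S}'$ over some $\mathcal{O}_k[1/N']$. For $x\in\mathcal{S}'(\mathcal{O}_k[1/N'])$, we define a norm on the line $\omega_x^{-1}$ at each place $v$ of $k$.

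If $v$ is finite and does not divide $N'$, we use the model.

If $v$ is infinite, the complex variety at $v$ is a Shimura variety by the conjugacy theorem. We use the norm given by the Bergman metric of its universal cover, which is preserved by finite \'{e}tale maps.

If $v$ divides a prime $q|N'$, let $C_v$ be the completion of an algebraic closure of $k_v$. By (\ref{known}c), the Hodge--Tate decomposition of $\fg'\otimes C_v$ at $\tilde{x}$ has three summands. One of them, $\mathfrak{n}_v$, is the tangent space at $x$ up to a Tate twist, which we trivialize by a generator of $\mathbb{Z}_q(1)$. Thus we have an embedding
\[
j_{\tilde{x},v}\colon\omega_x^{-1}\rightarrow{\textstyle\bigwedge^{d'}}\fg'\otimes C_v,
\qquad j_{\tilde{x}g,v}=g_q^{-1}\circ j_{\tilde{x},v}\quad\text{for }g\in G'(\mathbb{A}_f).
\]
We pull back the norm defined by a $K'$-stable lattice in $\bigwedge^{d'}\fg'\otimes\Q_q$.

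Now put $\hgt(x)=\sum_v[k_v:\Q_v]\log\Vert\xi\Vert_v$, where $\xi$ is any nonzero element of $\omega_x^{-1}$.

\begin{lemma}\label{northcott}
A subset of $\mathcal{S}'(\mathcal{O}_k[1/N'])$ on which $\hgt$ is bounded is finite.
\end{lemma}

\begin{proof}
A power of $\omega$ extends to an ample bundle on the Baily--Borel compactification. Its pull-back to a toroidal compactification is the canonical extension, and the norms at infinity have logarithmic singularities (Mumford 1977, 3.1, 3.4).

For $v|N'$, the maps $j_{\tilde{x},v}$ are the fibres of a locally split embedding of the canonical extension of $\omega^{-1}$ into a trivial bundle, on the toroidal compactification with infinite level at $q$. This is the Hodge--Tate period map (Boxer and Pilloni 2021, \S4.4; Rodr\'{\i}guez Camargo 2022, 4.2.1). Because that space is quasicompact, our norm at $v$ is within a bounded factor of the norm given by any proper model.

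Hence, up to a bounded function, $\hgt$ is an ample height with logarithmic singularities at the infinite places. Such a height has the finiteness property (Faltings 1983, \S3).
\end{proof}

\subsection{Semisimplicity.}

\begin{theorem}\label{semisimple}
Let $x\in S(k)$, let $p$ be a prime, and let $H=H_{x,p}$.
\begin{enumerate}
\item[(a)] The group $H^\circ$ is reductive.
\item[(b)] If $x$ is Hodge generic, the centralizer of $H^\circ$ in $G$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
We may suppose that $H$ is connected. Assume that $H$ lies in a proper parabolic subgroup $Q$ of $G$, defined over a finite extension $F_p$ of $\Q_p$. Choose a totally real field $F$ with $F\otimes\Q_p\approx F_p$, and embed $(G,X)$ diagonally in the datum $(G',X')$ with $G'=\Res_{F/\Q}G_F$. We regard $\tilde{x}$ as a point of $\Sh(G',X')$, and fix a neat level $K'=K'_pK'^p$.

Choose a cocharacter $\lambda$ of $G'$ over $\Q_p$ for which $\operatorname{Lie}Q$ is the sum of the spaces of weight $\leq0$. The increasing filtration of $\fg'\otimes\Q_p$ by the weights of $\lambda$ is stable under the Galois group. Let $g=\lambda(p)$, and let $x_n$ be the image of $\tilde{x}g^n$ in $S'$. I claim that \emph{the set $\{x_n\mid n\geq0\}$ is finite.}

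The map $u\mapsto g^{-1}ug$ preserves a basis of neighbourhoods of $1$ in $Q(F_p)$. After enlarging $k$, we may therefore suppose that $g^{-n}\rho_xg^n$ takes values in $K''=K'\cap gK'g^{-1}$ for all $n\geq0$. The image $z_n$ of $\tilde{x}g^n$ in $\Sh_{K''}$ is then rational over $k$, and the two maps $\Sh_{K''}\rightrightarrows S'$ of the Hecke correspondence send it to $x_n$ and $x_{n+1}$. Choose $N'$ divisible by $p$, and so divisible that $x_0$ is integral and both maps extend to finite \'{e}tale maps of models. Then all the $x_n$ are integral.

The point $z_n$ gives an isomorphism $\omega_{x_n}\rightarrow\omega_{x_{n+1}}$, which is an isometry at every place not dividing $p$. Hence
\begin{align*}
\hgt(x_n)&=\sum_{v|p}[k_v:\Q_p]\log\Vert g^{-n}j_{\tilde{x},v}(\xi)\Vert+O(1)\\
&=n\log p\cdot\sum_{v|p}[k_v:\Q_p]\,m_v+O(1),
\end{align*}
where $m_v$ is the largest weight of $\lambda$ occurring in a generator of $\bigwedge^{d'}\mathfrak{n}_v$.

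Let $V_i$ be the $i$th graded piece of the filtration. Let $a_{i,v}$ be the multiplicity in $V_i$ of the Hodge--Tate weight of $\mathfrak{n}_v$, and $b_{i,v}$ that of the opposite weight. The Killing form makes $V_{-i}$ dual to $V_i$, and so
\[
m_v=\sum_i i\,a_{i,v}=\sum_{i>0}i\,(a_{i,v}-b_{i,v}).
\]
Induce $V_i$ to $\Gal(\Qbar/\Q)$ and take the determinant. The result is a character of finite order times the $w$th power of the cyclotomic character, where $w=\pm\sum_{v|p}[k_v:\Q_p](a_{i,v}-b_{i,v})$. By (\ref{known}b), $w=0$. Therefore $\hgt(x_n)$ is bounded, and Lemma \ref{northcott} proves the claim.

(a) Suppose that the unipotent radical $U$ of $H$ is nontrivial. We can choose $Q\supset H$ with $U$ in its unipotent radical (Borel and Tits 1971). Infinitely many of the $x_n$ coincide, and the corresponding homomorphisms $g^{-n}\rho_{x,p}g^n$ lie in one orbit of the compact group $K'_p$. Hence their limit is conjugate to $\rho_{x,p}$. But the limit is the composite of $\rho_{x,p}$ with the projection of $Q$ onto a Levi subgroup, and so the closure of its image has dimension at most $\dim H/U$. This is a contradiction.

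(b) By (a), the centralizer is reductive. If it is infinite, it contains a nontrivial torus, and so $H$ lies in a proper parabolic subgroup. Choose $m\neq n$ with $x_m=x_n$. There is then an $\alpha\in G(F)$ fixing $h$ and such that $\alpha ag^n\in ag^mK'$. As $g^{n-m}\notin K'$, we have $\alpha\neq1$. The centralizer in $G$ of all the Galois conjugates of $\alpha$ is a proper $\Q$-subgroup through which $h$ factors, and so $x$ is not Hodge generic.
\end{proof}

\begin{corollary}\label{finite}
Let $\Sigma\subset S(k)$ be integral, and let $p$ be a prime. The homomorphisms $\rho_{y,p}$, $y\in\Sigma$, fall into finitely many conjugacy classes under $G(\Qbar_p)$.
\end{corollary}

\begin{proof}
The representations on $\fg\otimes\Q_p$ are semisimple, and unramified outside a fixed finite set of places. They are therefore determined by their Frobenius traces at a fixed finite set of other places (Faltings 1983, proof of Satz 5). These traces depend only on the reductions of $y$, and so there are finitely many conjugacy classes under $\mathrm{GL}(\fg)$. Each of these breaks up into finitely many classes under $G$, by Richardson's theorem on reductive pairs (Richardson 1967; Slodowy 1997) applied to a finite set of topological generators of the image.
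\end{proof}

\section{The Period Map of the Conjugates.}

In this section, $k$ is Galois over $\Q$, and $v$ is an unramified place of $k$ dividing a prime $p\nmid N$. Let $\sigma$ be the Frobenius element of $v$, and let $e=[k_v:\Q_p]$ be its order. Let $\Omega$ be the completion of an algebraic closure of $k_v$. We identify $\Omega$ with $\CC$ by an isomorphism of fields that is the identity on $k$.

Let $x\in S(k)$ be integral at $v$. The closed polydisc $D$ of radius $|p|$ about $x$ contains all the $k_v$-points with the same reduction as $x$. Parallel transport of the Hodge filtration defines a rigid analytic map $\Phi\colon D\rightarrow\check{X}$, where $\check{X}$ is the variety of filtrations of $\mathcal{G}_x$ conjugate to the Hodge filtration. By (\ref{known}c,d), $\mathcal{G}_x\otimes k_v$ carries a $\sigma$-linear automorphism $\varphi$. For $y\in D(k_v)$, the filtered $\varphi$-module of the stalk of $\fg_p$ at $y$ is $(\mathcal{G}_x\otimes k_v,\varphi,\Phi(y))$, compatibly with the Lie brackets.

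Fix an integer $f$ with $1\leq f\leq e$, and put
\[
S^\sharp=S\times\sigma S\times\cdots\times\sigma^{f-1}S,\qquad y^\sharp=(y,\sigma y,\ldots,\sigma^{f-1}y).
\]
Define $\Phi^\sharp\colon D^\sharp\rightarrow\check{X}^\sharp$ in the same way, and regard it as a map of rigid spaces over $\Omega$. Let $J$ be the algebraic group over $\Q_p$ of automorphisms of the Lie algebra $\mathcal{G}_x\otimes k_v$ commuting with $\varphi$.

\begin{lemma}\label{orbit}
The group $J_\Omega$ acts on $\check{X}^\sharp$, and $\dim J\leq\dim G$. If $y\in S(k)\cap D$ and $\rho_{y,p}$ is conjugate to $\rho_{x,p}$ under $G(\Qbar_p)$, then $\Phi^\sharp(y^\sharp)$ lies in the orbit of $\Phi^\sharp(x^\sharp)$.
\end{lemma}

\begin{proof}
We have
\[
(\mathcal{G}_x\otimes_kk_v)\otimes_{\Q_p}\Omega=\bigoplus_{j=0}^{e-1}(\sigma^j\mathcal{G}_x)\otimes_k\Omega ,
\]
and $J(\Omega)$ acts on each summand. As $\varphi$ permutes the summands cyclically, an element of $J(\Omega)$ is determined by its action on the first, and so $\dim J\leq\dim\Aut(\fg)=\dim G$. A conjugation from $\rho_{x,p}$ to $\rho_{y,p}$ gives an isomorphism of filtered $\varphi$-modules with coefficients in $\Omega$ preserving the brackets. This is an element of $J(\Omega)$ carrying $\sigma^j\Phi(x)$ to $\sigma^j\Phi(y)$ for every $j$.
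\end{proof}

The next lemma is the analogue of Lawrence and Venkatesh 2020, Lemma 9.3.

\begin{lemma}\label{AS}
Let $Y\subset S^\sharp$ and $W\subset\check{X}^\sharp$ be Zariski closed sets over $\Omega$ with $\dim Y+\dim W\leq\dim S^\sharp$. Every irreducible component of positive dimension of the affinoid space $A=Y\cap(\Phi^\sharp)^{-1}(W)$ lies in a proper weakly special subvariety of $S^\sharp$.
\end{lemma}

\begin{proof}
By the conjugacy theorem, $S^\sharp$ is a connected Shimura variety. Let $\pi$ be its uniformization, defined on an open subset of the compact dual. We use the following case of the Ax--Schanuel theorem (Mok, Pila, and Tsimerman 2019, 1.1). If $W'$ is Zariski closed in the compact dual, and $U$ is an irreducible component of $W'\cap\pi^{-1}(Y)$ with $\dim U>\dim W'+\dim Y-\dim S^\sharp$, then $\pi(U)$ lies in a proper weakly special subvariety.

Let $z$ be a point on the given component $A_0$. Up to an isomorphism of the target, the formal completion of $\Phi^\sharp$ at $z$ is the formal parallel transport of the Hodge filtration to $z$. The same is true of a local inverse of $\pi$. Hence there is a copy $W'$ of $W$ in the compact dual such that the complex analytic germ $W'\cap\pi^{-1}(Y)$ at a point above $z$ has the same completed local ring as $A$ at $z$.

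This germ has positive dimension, and so its image lies in a finite union $Y'$ of proper weakly special subvarieties. The equations of $Y'$ are then nilpotent in $\widehat{\mathcal{O}}_{A,z}$, and so they vanish on $A_0$. Being irreducible, $A_0$ lies in one of the subvarieties.
\end{proof}

\section{Descent of Subvarieties with Many Points.}

Let $Z_1\subset S_1$ and $Z_2\subset S_2$ be subvarieties of connected Shimura varieties. We call the two pairs \emph{commensurable} if there are a connected variety $S'$, a subvariety $Z'\subset S'$, and finite \'{e}tale maps $S'\rightarrow S_i$ carrying $Z'$ onto $Z_i$ for $i=1,2$. This is an equivalence relation.

Let $Z\subset S$ be defined over $\Qbar$. The automorphisms $\sigma$ of $\CC$ for which $(\sigma S,\sigma Z)$ is commensurable with $(S,Z)$ are those fixing a certain number field $E(Z)$, the \emph{field of moduli} of the commensurability class. It is in this sense that $Z$ descends to $E(Z)$. Let $f(Z)$ be the length of the longest cycle of an automorphism of $\CC$ acting on $\Hom(E(Z),\CC)$. Equivalently, $f(Z)$ is the largest $f$ such that, for some $\sigma$, the pairs $(\sigma^jS,\sigma^jZ)$, $0\leq j<f$, are pairwise incommensurable.

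\begin{theorem}\label{descent}
Let $Z\subset S$ be a Hodge generic subvariety of positive dimension. If $Z$ has a Zariski dense integral set of points over some number field, then
\[
f(Z)\cdot\codim Z<\dim G .
\]
In particular, if $Z\neq S$, the group of the Galois closure of $E(Z)$ has exponent dividing $(\dim G)!$.
\end{theorem}

\begin{proof}
Let $f=f(Z)$, and suppose that $f\cdot\codim Z\geq\dim G$. Let $\Sigma\subset Z(k)$ be integral and dense, with $k$ Galois over $\Q$. Choose $\sigma\in\Gal(k/\Q)$ so that the pairs $(S_j,Z_j)=(\sigma^jS,\sigma^jZ)$, $0\leq j<f$, are pairwise incommensurable. Its order is at least $f$. By Chebotarev's theorem, $\sigma$ is the Frobenius element of a place $v$ as in Section 2 at which all the points of $\Sigma$ are integral.

By Corollary \ref{finite}, we may replace $\Sigma$ with a dense subset whose points all have the same reduction at $v$ and conjugate homomorphisms $\rho_{y,p}$. By Lemma \ref{orbit}, the points $\Phi^\sharp(y^\sharp)$, $y\in\Sigma$, then lie in a Zariski closed set $W$ of dimension at most $\dim G$. The points $y^\sharp$ lie in $Y=\prod Z_j$, and
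\[
\dim Y+\dim W\leq fd-f\cdot\codim Z+\dim G\leq\dim S^\sharp .
\]
An affinoid space has finitely many irreducible components. Hence Lemma \ref{AS} shows that, after replacing $\Sigma$ with a dense subset once more, all the $y^\sharp$ lie in a single proper weakly special subvariety $Y'$ of $S^\sharp$.

Let $G_j$ be the group of $S_j$, and let $M\subset\prod G_j$ be the connected monodromy group of $Y'$. The projection of $Y'$ to $S_j$ is weakly special and contains $Z_j$, which is Hodge generic of positive dimension. It is therefore all of $S_j$, and so $M$ maps onto each $G_j$. The $G_j$ are adjoint and $\Q$-simple, and $M\neq\prod G_j$. By Goursat's lemma, there are $i\neq j$ such that the image of $M$ in $G_i\times G_j$ is the graph of an isomorphism.

The projection of $Y'$ to $S_i\times S_j$ is therefore the image of a variety $S'$ that is finite and \'{e}tale over both factors. Lift the points $(\sigma^iy,\sigma^jy)$, $y\in\Sigma$, to $S'$. Some irreducible component $Z'$ of the Zariski closure of the lifts maps onto $Z_i$. It maps into $Z_j$, and hence onto $Z_j$ because the dimensions agree. Thus $(S_i,Z_i)$ and $(S_j,Z_j)$ are commensurable, which is a contradiction.
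\end{proof}

Write $G=\Res_{F/\Q}G_0$ with $F$ totally real and $G_0$ absolutely simple. Let $I\subset\Hom(F,\mathbb{R})$ be the set of places at which $G_0$ is not compact.

\begin{corollary}\label{reflex}
Assume that $F$ has degree $n\geq4\dim G_0+2$, that its Galois closure has group $S_n$, and that $2\leq|I|\leq n-2$. Then $S$ is projective, and the following hold for every number field $k$ over which it is defined.
\begin{enumerate}
\item[(a)] For each Hodge generic subvariety $Z$ with $0<\dim Z<d$, the set $Z\cap S(k)$ is not Zariski dense in $Z$.
\item[(b)] Each proper closed subset of $S$ contains only finitely many Hodge generic points of $S(k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Because $G$ has a compact real factor, $S$ is projective.

Let $\nu\in I$, and let $\Gamma'$ have finite index in $\Gamma$. The traces of the elements of $\Gamma'$ on the Lie algebra of the factor at $\nu$ generate the field $\nu F$, because $\Gamma'$ is Zariski dense in $G$. Thus the set of fields $\{\nu F\mid\nu\in I\}$ depends only on the commensurability class of $S$. As $F$ has no nontrivial automorphism, this set determines $I$. By the conjugacy theorem, the set $I$ for $\sigma S$ is $\sigma I$. Hence $f(Z)$ is at least the length of the orbit of $I$ under any element of $S_n$.

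Let $a=\lfloor(n-1)/2\rfloor$. Take a product of two disjoint cycles, of lengths $a$ and $a+1$, each of which meets $I$ in a nonempty proper set of consecutive elements. The orbit of $I$ has length
\[
a(a+1)\geq n(n-2)/4\geq n\dim G_0=\dim G,
\]
and so the theorem gives (a). For (b), apply (a) to the components of the Zariski closure of the points in question.
\end{proof}

For an arbitrary compact $S$, the theorem applies to subvarieties whose own field of definition is large.

\begin{corollary}\label{sections}
Let $S$ be compact. There is an integer $b$ with the following property. Let $Z$ be a smooth complete intersection of ample divisors in $S$, defined over $\Qbar$, with $0<\dim Z<d$. If $Z$ has at least $b$ distinct conjugates under the powers of some $\sigma\in\Gal(\Qbar/k)$, then its rational points are not Zariski dense over any number field.
\end{corollary}

\begin{proof}
By Lefschetz's theorem, $\pi_1(Z)$ maps onto $\Gamma$. Hence $Z$ is Hodge generic, and its inverse image $\tilde{Z}$ in $X^+$ is irreducible. The stabilizer $\Lambda$ of $\tilde{Z}$ in $\Aut(X^+)$ is a closed subgroup containing the irreducible lattice $\Gamma$. It does not act transitively, and so it is discrete. There are only finitely many discrete groups containing $\Gamma$ (Wang 1967).

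Let $Z_1$ be a second such complete intersection, commensurable with $Z$. Then $\alpha\tilde{Z}_1=\tilde{Z}$ for some $\alpha\in\Aut(X^+)$, and the coset $\alpha\Gamma$ determines $Z_1$. The group $\alpha\Gamma\alpha^{-1}$ is one of the finitely many subgroups of $\Lambda$ with the same covolume as $\Gamma$. It determines $\alpha\Gamma$ up to the finite group $\Aut(S)$ (Milne 1999, 2.2). Hence the number of possible $Z_1$ is at most a constant $b_0$ independent of $Z$. If $Z$ has $b$ conjugates under the powers of $\sigma$, then $f(Z)\geq b/b_0$, and so we may take $b=b_0\dim G$.
\end{proof}

\begin{remark}
If $Z$ is a surface in (\ref{reflex}a) or (\ref{sections}), then it has only finitely many points over each number field. Indeed, the curves in $S$ have geometric genus at least $2$, and Faltings's theorem applies to them.
\end{remark}

\section{Minuscule Cocharacters.}

When $f(Z)$ is small, we need a better bound for the orbits of $J$. It will come from the following lemma, in which the groups are over $\CC$ and the notation is independent of the preceding sections. A semisimple element of a Lie algebra, or a cocharacter, is \emph{minuscule} if its weights in the adjoint representation lie in $\{0,\pm1\}$.

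\begin{lemma}\label{group}
Let $G$ be an adjoint simple group of type $D_n$ \emph{(}$n\geq4$\emph{)}, $E_6$, or $E_7$, and let $H$ be a connected semisimple subgroup with finite centralizer. Let $T$ be a maximal torus of $H$, and let $L$ be its centralizer in $G$. Let $M$ be the set of nonzero elements of $\ft$ that are minuscule in $\fg$. Assume that $M$ spans $\ft$. For $D_n$ with $n\geq5$, assume also that some element of $M$ has eigenvalues $\pm\frac12$ in the standard representation.

Then, for each cocharacter of $H$ that is minuscule in $G$, the $L$-orbit of the filtration that it defines on $\fg$ has dimension at most the rank of $G$.
\end{lemma}

\begin{proof}
There is nothing to prove if $L$ is a torus. For each root $\beta$ of $H$ there is a $\mu\in M$ with $\beta(\mu)=1$. Then $\mu'=s_\beta\mu$ lies in $M$, and
\begin{equation}\label{coroot}
\beta^\vee=\mu-\mu' .
\end{equation}

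\emph{Type $D_n$.} Let $V$ be the standard representation. The eigenvalues on $V$ of an element of $M$ are either all $\pm\frac12$, or $1,-1,0,\ldots,0$. The first case occurs (for $n=4$, after applying triality), and so $0$ is not a weight of $\ft$ on $V$.

Suppose that $\chi$, $\chi-\beta$, and $\chi-2\beta$ are all weights, and choose $\mu$ as above. Then $\mu$ is of the second kind, and $\chi(\mu)=1$. The weights $\chi-2\beta$ and $-\chi$ both take the value $-1$ on $\mu$, and so they are equal. Hence $\chi-\beta=0$, which is impossible. It follows that the weights of each irreducible summand of $V$ form a single orbit under the Weyl group of $H$. The summands are pairwise nonisomorphic because the centralizer of $H$ is finite. Thus the weights of $\ft$ on $V$ are distinct, and $L$ is a torus.

\emph{Types $E_6$ and $E_7$.} Let $\fg_\beta$ denote the weight spaces of $\ft$ on $\fg$. An element of $\fl$ commuting with the simple root vectors of $\fh$ is a highest weight vector of weight $0$, and so it centralizes $\fh$. Hence
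\begin{equation}\label{count}
\dim\fl\leq\sum_{\beta\text{ simple}}\dim\fg_\beta .
\end{equation}
Choose a Cartan subalgebra of $\fg$ containing $\ft$, and identify it with its dual by the invariant form for which roots have square length $2$. For a root $\beta$ of $H$ we then have $\beta=2\beta^\vee/(\beta^\vee,\beta^\vee)$.

Suppose that $L$ is not a torus. A root vector of $\fl$ acts nontrivially on $\fg_\beta$ for some root $\beta$ of $H$. Hence there are two roots $\gamma,\gamma'$ of $G$ that restrict to $\beta$ and whose difference is a root. Both have inner product $2$ with $\beta^\vee$. The difference of two distinct conjugate minuscule coweights has square length $2$, $4$, or $6$, and we apply this to (\ref{coroot}).

If the square length is $2$, then $\gamma=\beta^\vee=\gamma'$, which is false. If it is $6$, then $G=E_7$, $\mu'=-\mu$, and $\beta=\frac23\mu$. For $\nu\in M$ we have $(\mu,\nu)=\pm\frac12$ unless $\nu=\pm\mu$, and $\beta(\nu)$ is an integer. Hence $M=\{\pm\mu\}$, and (\ref{count}) reads $79\leq27$. So the square length is $4$.

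Let $m=5$ for $E_6$ and $m=6$ for $E_7$. We use the standard coordinates adapted to the subsystem $D_m$: orthonormal vectors $e_1,\ldots,e_m$ and a vector $\delta$ orthogonal to them. The roots of $G$ are the $\pm e_i\pm e_j$, the vectors $\pm\delta+\frac12\sum\pm e_i$ satisfying a parity condition, and, for $E_7$, $\pm2\delta$. A minuscule coweight either has all its $e$-coordinates equal to $\pm\frac12$, or has the form $c\delta\pm e_i$ or (for $E_6$) $c\delta$, with $c\neq0$.

After applying an element of the Weyl group of $G$, we may suppose that $\mu=c\delta+e_1$ and $\mu'=c\delta-e_1$. Then $\beta=e_1$, $\gamma=e_1\pm e_i$, and $\gamma'=e_1\pm e_j$ with $i\neq j$, and so $e_i$ and $e_j$ are orthogonal to $\ft$. Therefore no element of $M$ has coordinates $\pm\frac12$. As $\delta\in\ft$, it follows that $\ft$ is spanned by $\delta$ and the $e_i$ for $i$ in some set $P$, and that
\[
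\fl=\ft\oplus\so(2b),\qquad b=m-|P|\geq2 .
\]
The nonzero weights of $\ft$ on $\fg$ are of three kinds. The weights $\pm e_i$ have as weight space the standard representation of $\so(2b)$. The weights $\pm e_i\pm e_j$ and $\pm2\delta$ have multiplicity $1$. The weights $\pm\delta+\frac12\sum_{i\in P}\pm e_i$ have multiplicity $2^{b-1}$.

There are $|P|+1$ simple roots, of which at most $|P|$ are of the first kind. For $(m,|P|)=(5,1)$, $(5,2)$, $(6,1)$, $(6,2)$, the left side of (\ref{count}) is $30$, $18$, $47$, $31$, while the right side is at most $16$, $16$, $32$, $24$. Hence $|P|\geq3$. By (\ref{coroot}), a root of $H$ involves at most two of the $e_i$, and so no root of $H$ is of the third kind. For $E_6$, this makes $\delta$ central in $\fh$, which is a contradiction.

There remains $E_7$. Divide $P$ into classes by linking $i$ and $j$ whenever one of $\pm e_i\pm e_j$ is a root of $H$. The root subgroups of these roots commute with $\so(2b)$. The root spaces of $\fh$ for the weights $e_i$ in one class are, up to sign, conjugate under them. Hence the centralizer in $\so(2b)$ of all the root spaces of $\fh$ belonging to one class is the stabilizer of a single vector (possibly zero) in the standard representation. The stabilizer of fewer than $2b-1$ vectors is nonzero, and so there are at least $2b-1$ classes. This forces $b=2$, $|P|=4$, and $\dim\fl=11$.

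The given cocharacter is conjugate in $H$ to some $\pm\delta\pm e_i$, unless it is trivial. It therefore factors through the normal subgroup $H'$ of $H$ generated by the root subgroups for $\pm2\delta$ and for the roots belonging to the class of $i$. The centralizer of $H'$ in $\fl$ contains the $e_j$ with $j\in P$ outside that class, of which there are at least two. It also contains the stabilizer of a vector in $\so(4)$. It therefore has dimension at least $5$, and the orbit has dimension at most $6$.
\end{proof}

\section{Subvarieties of Large Codimension.}

We return to $(G,X)$. Let $r$ be the dimension of a maximal torus of the Lie group $\Aut(X^+)$, that is, the absolute rank of $G_0$ times the number of noncompact places. When there is one noncompact place, $(d,r)=(16,6)$ for $E_6$ and $(27,7)$ for $E_7$. Fix an embedding of $S$ in a projective space.

\begin{theorem}\label{uniform}
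Let $\Sigma\subset S(k)$ be an integral set of Hodge generic points. For each $n$ there is an integer $B$ with the following property: every closed subset of $S_\CC$ that has codimension at least $r$ and is cut out by forms of degree $n$ contains at most $B$ points of $\Sigma$.
\end{theorem}

\begin{proof}
We may suppose that $k$ is Galois over $\Q$ and that $\Sigma\subset\mathcal{S}(\mathcal{O}_k[1/N])$. Fix a prime $\ell$. By Corollary \ref{finite}, we may suppose that the $\rho_{y,\ell}$, $y\in\Sigma$, are all conjugate. The Frobenius classes $\gamma_v$, $v\nmid N\ell$, are then the same for all $y\in\Sigma$. Let $r_0$ be the dimension of their Zariski closure in the variety of semisimple classes of $G$. By Chebotarev's theorem and (\ref{known}a), $r_0$ is the rank of $H_{y,p}^\circ$ for all $y\in\Sigma$ and all $p$.

\emph{Choice of a place.} We follow Serre 1981. Let $v$ be of degree one over a large prime $p$, and represent $\gamma_v$ in a fixed maximal torus of $G_{\Qbar}$. Let $T_v$ be the identity component of the algebraic group that it generates. By (\ref{known}b) and Kronecker's theorem, a character $\chi$ is trivial on $T_v$ if and only if $\chi(\gamma_v)$ is a unit at every place above $p$. By (\ref{known}d), the valuations at these places of the eigenvalues of $\gamma_v$ on $\fg$ lie in $[-1,1]$ and have bounded denominators. Hence there are only finitely many possibilities for $T_v$. The eigenvalues have bounded degree over $\Q$, and so a fixed power of $\gamma_v$ lies in $T_v$.

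It follows that the classes $\gamma_v$ with $\dim T_v<r_0$ lie in a closed set of dimension less than $r_0$. By Chebotarev's theorem, we can therefore choose $v$ with $k_v=\Q_p$, $p\nmid N\ell$, and $\dim T_v=r_0$.

Dividing $\Sigma$ into finitely many parts, we may suppose that its points have the same reduction at $v$ and conjugate homomorphisms $\rho_{y,p}$. Fix $x\in\Sigma$, and use the notation of Section 2 with $e=f=1$.

\emph{The orbit of $J$.} Let $H=H_{x,p}$. By Theorem \ref{semisimple}, $H^\circ$ is semisimple with finite centralizer. Fontaine's functor $D_{\mathrm{cris}}$ is a fibre functor on the representations of $H$, and over $\Omega$ it becomes isomorphic to the forgetful functor. Thus we may identify $\mathcal{G}_x\otimes\Omega$ with $\fg_\Omega$ in such a way that $\varphi\in H(\Omega)$ and the filtration $\Phi(x)$ is defined by a cocharacter $\mu$ of $H^\circ$, minuscule in $G$.

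By (\ref{known}d), some power $t$ of the semisimple part of $\varphi$ generates a torus $T$ of dimension $r_0$. This is a maximal torus of $H^\circ_\Omega$, and $J^\circ_\Omega$ lies in its centralizer $L$ in $G_\Omega$.

Let $M$ be the set of cocharacters of $T$ that are minuscule in $G$. The conjugacy class of $t$ is defined over $\Q$. Hence each $\theta\in\Aut(\Omega)$, followed by a suitable inner automorphism, gives a semilinear automorphism $\theta'$ of $G_\Omega$ fixing $t$. It preserves $T$ and $M$, and $(\theta'\chi)(t)=\theta(\chi(t))$ for all characters $\chi$ of $T$.

I claim that $M$ spans $X_*(T)\otimes\Q$ (cf.\ Pink 1998, \S3). Let $H_1$ be the subgroup of $H$ generated by all its cocharacters that are minuscule in $G$. It is normal and defined over $\Q_p$, and $M$ spans a maximal torus of it. The Hodge filtration is trivial on the representations of $H/H_1$, and so, by weak admissibility, $\varphi$ has unit eigenvalues on them. Let $\chi$ be orthogonal to $M$. A multiple of $\chi$ is a weight of such a representation, and so $\chi(t)$ is a $p$-adic unit. The same applies to each $\theta'\chi$, and so $\chi(t)$ is a unit at every place above $p$. By (\ref{known}b) it is a root of unity, and so $\chi$ is trivial. This proves the claim.

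Now project to a simple factor of $G_\Omega$. The image of $H^\circ$ is semisimple with finite centralizer, and the image of $T$ is spanned by minuscule cocharacters. For type $D_n$ with $n\geq5$, the component of $\mu$ in a factor of real type $\so^*(2n)$ has eigenvalues $\pm\frac12$. Because the $\theta'$ permute the simple factors transitively, the image of $M$ contains such an element in every factor. Thus Lemma \ref{group} applies to each factor. The group $L$ is the product of its projections, and only the factors in which $\mu$ is nontrivial contribute to the orbit. Hence the Zariski closure $W$ of $J(\Omega)\cdot\Phi(x)$ has dimension at most $r$.

\emph{Conclusion.} By Lemma \ref{orbit}, $\Sigma\subset\Phi^{-1}(W)$. Let $Z\subset S_\CC$ be closed of codimension at least $r$. By Lemma \ref{AS}, every component of positive dimension of $Z\cap\Phi^{-1}(W)$ lies in a proper weakly special subvariety, and so contains no Hodge generic point. Hence the points of $Z\cap\Sigma$ are isolated points of the affinoid space $Z\cap\Phi^{-1}(W)$. In particular, they are finite in number.

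If $Z$ is cut out by forms of degree $n$, we can take a bounded number of them, with coefficients in the unit disc of $\Omega$. The spaces $Z\cap\Phi^{-1}(W)$ are then fibres of a single morphism of affinoid spaces. The number of isolated points in the fibres of such a morphism is bounded (Lipshitz 1988).
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(a)] By the theorem, an infinite integral set of Hodge generic points has Zariski closure of codimension less than $r$. Under the hypotheses of Corollary \ref{reflex}, it is dense in $S$.
\item[(b)] For a Shimura variety whose group is not simple or not adjoint, the results apply to the projections to the simple factors of the adjoint variety.
\item[(c)] The argument cannot reach $Z=S$, because the orbits of $J$ have positive dimension in general. For abelian varieties, Faltings's isogeny theorem shows that points with the same Galois representation lie in one Hecke orbit. I do not know how to prove this for exceptional Shimura varieties.
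\end{enumerate}
\end{remark}

\section*{References}

Bakker, B., Shankar, A.N., and Tsimerman, J., Finiteness of function field-valued points on exceptional Shimura varieties, arXiv:2511.18206, 2025.

Borel, A., and Tits, J., \'{E}l\'{e}ments unipotents et sous-groupes paraboliques de groupes r\'{e}ductifs I, Invent. Math. 12, 95--104, 1971.

Borovoi, M., Langlands' conjecture concerning conjugation of connected Shimura varieties, Selecta Math. Soviet. 3, 3--39, 1984.

Boxer, G., and Pilloni, V., Higher Coleman theory, arXiv:2110.10251, 2021.

Brunebarbe, Y., and Maculan, M., Counting integral points of bounded height on varieties with large fundamental group, J. Reine Angew. Math. 807, 2024.

Chiu, K.C.T., Tower of coverings and polylog-size coverings of rational points, arXiv:2610.06166, 2026.

Deligne, P., Vari\'{e}t\'{e}s de Shimura: interpr\'{e}tation modulaire, et techniques de construction de mod\`{e}les canoniques, Proc. Symp. Pure Math. 33, Part 2, 247--290, 1979.

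Deligne, P., Finitude de l'extension de $\Q$ engendr\'{e}e par des traces de Frobenius, en caract\'{e}ristique finie, Moscow Math. J. 12, 497--514, 2012.

Diao, H., Lan, K.-W., Liu, R., and Zhu, X., Logarithmic Riemann--Hilbert correspondences for rigid varieties, J. Amer. Math. Soc. 36, 483--562, 2023.

Faltings, G., Endlichkeitss\"{a}tze f\"{u}r abelsche Variet\"{a}ten \"{u}ber Zahlk\"{o}rpern, Invent. Math. 73, 349--366, 1983.

Huryn, J., Kedlaya, K.S., Klevdal, C., and Patrikis, S., Compatibility of $F$-isocrystals on adjoint Shimura varieties, arXiv:2505.04492, 2025.

Klevdal, C., and Patrikis, S., Compatibility of canonical $\ell$-adic local systems on adjoint Shimura varieties, arXiv:2303.03863, 2023.

Koshikawa, T., On heights of motives with semistable reduction, arXiv:1505.01873, 2015.

Lafforgue, L., Chtoucas de Drinfeld et correspondance de Langlands, Invent. Math. 147, 1--241, 2002.

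Langlands, R., Automorphic representations, Shimura varieties, and motives. Ein M\"{a}rchen, Proc. Symp. Pure Math. 33, Part 2, 205--246, 1979.

Lawrence, B., and Venkatesh, A., Diophantine problems and $p$-adic period mappings, Invent. Math. 221, 893--999, 2020.

Lipshitz, L., Isolated points on fibers of affinoid varieties, J. Reine Angew. Math. 384, 208--220, 1988.

Milne, J.S., The action of an automorphism of $\CC$ on a Shimura variety and its special points, Progr. Math. 35, Birkh\"{a}user, 239--265, 1983.

Milne, J.S., Canonical models of (mixed) Shimura varieties and automorphic vector bundles, in Automorphic Forms, Shimura Varieties, and $L$-functions, Vol. I, Academic Press, 283--414, 1990.

Milne, J.S., Descent for Shimura varieties, Michigan Math. J. 46, 203--208, 1999.

Mok, N., Pila, J., and Tsimerman, J., Ax--Schanuel for Shimura varieties, Ann. of Math. 189, 945--978, 2019.

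Moonen, B., Linearity properties of Shimura varieties I, J. Algebraic Geom. 7, 539--567, 1998.

Mumford, D., Hirzebruch's proportionality theorem in the non-compact case, Invent. Math. 42, 239--272, 1977.

Pila, J., Shankar, A.N., and Tsimerman, J., Canonical heights on Shimura varieties and the Andr\'{e}--Oort conjecture, with an appendix by H. Esnault and M. Groechenig, arXiv:2109.08788, 2021.

Pink, R., $\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture, J. Reine Angew. Math. 495, 187--237, 1998.

Richardson, R.W., Conjugacy classes in Lie algebras and algebraic groups, Ann. of Math. 86, 1--15, 1967.

Rodr\'{\i}guez Camargo, J.E., Locally analytic completed cohomology, arXiv:2209.01057, 2022.

Serre, J.-P., Lettres \`{a} Ken Ribet du 1/1/1981 et du 29/1/1981, in \OE uvres IV, no. 133, Springer.

Siksek, S., Explicit Chabauty over number fields, Algebra Number Theory 7, 765--793, 2013.

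Slodowy, P., Two notes on a finiteness problem in the representation theory of finite groups, in Algebraic Groups and Lie Groups, Austral. Math. Soc. Lect. Ser. 9, 331--348, 1997.

Ullmo, E., Points rationnels des vari\'{e}t\'{e}s de Shimura, Int. Math. Res. Not., no. 76, 4109--4125, 2004.

Ullmo, E., and Yafaev, A., Points rationnels des vari\'{e}t\'{e}s de Shimura: un principe du ``tout ou rien'', Math. Ann. 348, 689--705, 2010.

Wang, H.-C., On a maximality property of discrete subgroups with fundamental domain of finite measure, Amer. J. Math. 89, 124--132, 1967.

\end{document}
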